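\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\numberwithin{equation}{section}
\title[Index and topology of free boundary minimal surfaces]
{Index and topology of free boundary minimal surfaces\\ in hyperbolic three-space}
\author{Claude}
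\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 58J50}
\keywords{Free boundary minimal surfaces, hyperbolic space, Morse index, spectral index, star-shaped surfaces, warped products, harmonic one-forms}

\begin{document}

\begin{abstract}
We prove that an embedded free boundary minimal surface of genus zero with $b$ boundary components, in a geodesic ball of hyperbolic three-space of any radius, has Morse index at least $b-1$. This follows from an estimate that needs no sign condition on the ambient curvature: in a warped product over a positively curved surface, the index of a star-shaped free boundary minimal surface is at least its first Betti number. In space forms we obtain the stronger inequality $\ind\ge\ind_S-\chi$, where $\ind_S$ is the spectral index. The proof deforms the surface along the concentric spheres and bounds the second variation of area by the quadratic form of a weighted Hodge Laplacian. It follows that in hyperbolic balls the index bounds the area of embedded genus-zero surfaces linearly, and that in all three space forms a genus-zero surface of index four has at most five boundary components.
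\end{abstract}

\maketitle

\section{Introduction}

A central problem about free boundary minimal surfaces is to determine how far the Morse index controls the topology. For an orientable surface of genus $\gamma$ with $b$ boundary components in the Euclidean unit ball, Ambrozio, Carlotto and Sharp \cite{ACS} and Sargent \cite{Sargent} proved
\begin{equation}\label{eq:ACS}
\ind(\Sigma)\ge\tfrac13(2\gamma+b-1).
\end{equation}
The critical catenoid has index four \cite{Devyver,SmithZhou,Tran}, and it is conjectured to be the only surface with this index. Tran \cite{Tran} proved this among embedded surfaces with two boundary components, and showed that every embedded surface of index four is star-shaped and has genus zero. By \eqref{eq:ACS}, this leaves the cases $3\le b\le13$; see \cite{TranPrism}.

Less is known in geodesic balls of $\HH^3$. Medvedev \cite{Medvedev} developed the index theory in this setting and conjectured that the critical spherical catenoids have index four. Dorofeev and Pigazzini \cite{DP} proved his conjecture for every radius, by separation of variables. They also showed that the comparison between energy index and spectral index, which gives upper bounds in spherical caps, is false in $\HH^3$. Their theorem raises the converse question: which other surfaces in a hyperbolic ball can have small index?

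The proof of \eqref{eq:ACS} follows Ros \cite{Ros} and Savo \cite{Savo}. It tests the second variation on the ambient coordinates of harmonic one-forms, and it depends on the sign of the ambient curvature. We know of no earlier topological lower bound for the index that is uniform over all hyperbolic balls. We prove one in genus zero.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be an embedded free boundary minimal surface of genus zero, with $b$ boundary components, in a geodesic ball of $\HH^3$ of arbitrary radius. Then
\[
\ind(\Sigma)\ge b-1 .
\]
\end{theorem}

All surfaces in this paper are compact, connected, two-sided and smooth up to their nonempty boundary. The index is that of the area functional under variations that keep the boundary on the fixed sphere.

The coefficient of $b$ is three times the one in \eqref{eq:ACS}, and the unstable directions are explicit. Let $\rho$ be the distance from the center. If $h$ is nonconstant, constant on each boundary component, and solves $\dv(\sinh^{-2}\!\rho\,\nabla h)=0$, then the normal variation with speed $\langle\nabla h,\nabla\rho\rangle$ decreases area to second order.

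The curvature of the ambient space plays no role in this computation. What matters is the intrinsic curvature of the concentric spheres. Consider a warped product
\begin{equation}\label{eq:warped}
M=(0,r]\times F,\qquad \bar g=d\rho^2+S(\rho)^2g_F,
\end{equation}
where $(F,g_F)$ is an oriented surface and $S$ is smooth and positive. A free boundary minimal surface in $M$, with boundary on $\{\rho=r\}$, is \emph{star-shaped} if it has a unit normal $\nu$ with $\langle\nu,\partial_\rho\rangle>0$ at every interior point. For $F=\Sph^2$ this covers every rotationally symmetric ball, with the convention that a star-shaped surface avoids the center.

\begin{theorem}\label{thm:star}
Suppose that $F$ has positive Gauss curvature. Let $\Sigma$ be an immersed star-shaped free boundary minimal surface in $M$, of genus $\gamma$ and with $b$ boundary components. Then
\[
\ind(\Sigma)\ge2\gamma+b-1 .
\]
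\end{theorem}

No condition is imposed on $S$, so the boundary need not be convex. Theorem~\ref{thm:main} follows because embedded genus-zero surfaces in hyperbolic balls, other than totally geodesic disks, are star-shaped. This is a consequence of the two-piece property of Naff and Zhu \cite{NaffZhu}, through the nodal argument used in the Euclidean ball by Fraser and Schoen \cite{FraserSchoen} and by Kusner and McGrath \cite{KusnerMcGrath}.

The proof of Theorem~\ref{thm:star} has two steps. First, we identify the variations that move each point within its own slice $\{\rho=\mathrm{const}\}$ with one-forms on $\Sigma$. The identification degenerates along $\partial\Sigma$, and the degeneracy is exactly compensated by the relative boundary condition of Hodge theory. Second, we show that the second variation of area in such a direction is at most a weighted Hodge form. Each cohomology class then gives one unstable direction. No averaging over ambient coordinates takes place, which is why the factor $\frac13$ is absent. The projection to the sphere and the conservation laws that it satisfies are also central in the work of Chodosh and Gianocca \cite{ChodoshGianocca} and of Parise and Zhu \cite{PariseZhu}, where they give upper bounds for the index of the Steklov form.

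The same comparison detects the spectral index $\ind_S$, whose definition is recalled in Section~\ref{sec:geometry}.

\begin{theorem}\label{thm:spectral}
Let $\Sigma$ be an immersed star-shaped free boundary minimal surface in a geodesic ball of $\HH^3$, of $\RR^3$, or of the open hemisphere $\Sph^3_+$. Then
\[
\ind(\Sigma)\ge\ind_S(\Sigma)-\chi(\Sigma).
\]
\end{theorem}

In $\Sph^3_+$, for $\chi(\Sigma)<0$, Medvedev's upper bound \cite[Theorem~12]{Medvedev} reads $\ind\le3(\ind_S-\chi)$. There the index of a star-shaped surface is therefore determined by $\ind_S-\chi$ up to a factor of three.

Section~\ref{sec:consequences} contains three applications. The area of an embedded genus-zero surface in a hyperbolic ball is at most $\ind(\Sigma)+1$ times that of the totally geodesic disk (Corollary~\ref{cor:area}). In all three space forms, an immersed genus-zero surface of index four has at most five boundary components (Corollary~\ref{cor:four}). The bound of Theorem~\ref{thm:star} persists under the constraints of fixed volume and fixed wetted area (Corollary~\ref{cor:constraint}).

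We do not prove that index four characterizes the critical catenoids. Corollary~\ref{cor:four} does not exclude $b=3,4,5$, and the method says nothing about surfaces that are not star-shaped. Nor do we claim that the bound $b-1$ is optimal: the prismatic genus-zero surfaces in the Euclidean ball have index $2b$ \cite{TranPrism}.

\section{Geometry of star-shaped surfaces}\label{sec:geometry}

Let $X=(\rho,p)\colon\Sigma\to M$ be a free boundary minimal immersion in the warped product \eqref{eq:warped}. Write $g$ for the induced metric, $\II$ for the second fundamental form, $\eta$ for the outward unit conormal, and $K$ for the Gauss curvature of $F$ at $p$. The free boundary condition says that $\rho=r$ and $\eta=\partial_\rho$ along $\partial\Sigma$. The second variation of area is
\begin{equation}\label{eq:Q}
Q[u]=\int_\Sigma\Bigl(|\nabla u|^2-\bigl(|\II|^2+\Ric(\nu,\nu)\bigr)u^2\Bigr)\dd A
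-c\int_{\partial\Sigma}u^2\dd\ell,\qquad c=\frac{S'(r)}{S(r)},
\end{equation}
and $\ind(\Sigma)$ is the maximal dimension of a subspace of $H^1(\Sigma)$ on which $Q$ is negative definite.

\subsection{An adapted frame}

Set
\[
\alpha=\langle\nu,\partial_\rho\rangle,\qquad \tau=|\nabla\rho|,\qquad\text{so that}\quad \alpha^2+\tau^2=1 .
\]
At each point choose a unit tangent vector $e_1$ with $\nabla\rho=\tau e_1$; the choice is arbitrary where $\tau=0$. Then $\partial_\rho=\tau e_1+\alpha\nu$, and the unit vector $\tau\nu-\alpha e_1$ is tangent to the slice. Write it as $f_1/S$, where $f_1\in T_pF$ has $g_F$-length one. Let $j$ be the rotation by $\pi/2$ in $TF$, and put $f_2=jf_1$. We obtain an orthonormal frame
\begin{equation}\label{eq:frame}
\nu=\alpha\,\partial_\rho+\frac{\tau f_1}{S},\qquad
e_1=\tau\,\partial_\rho-\frac{\alpha f_1}{S},\qquad
e_2=\frac{f_2}{S}.
\end{equation}
All these frames determine the same orientation of $M$. We may therefore orient $\Sigma$ so that $(e_1,e_2)$ is always positive. If $e^1,e^2$ is the dual coframe, then ${*e^1}=e^2$, ${*e^2}=-e^1$, and
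\begin{equation}\label{eq:dp}
S\,dp=-\alpha f_1\,e^1+f_2\,e^2 .
\end{equation}
The frame is smooth near $\partial\Sigma$, where $\tau$ is close to one. Elsewhere it is used only to evaluate tensors at a point and is never differentiated.

\begin{lemma}\label{lem:hopf}
If $\Sigma$ is star-shaped, then $\alpha=0$ and $\partial_\eta\alpha<0$ along $\partial\Sigma$.
\end{lemma}

\begin{proof}
The field $Z=S\partial_\rho$ satisfies $\bar\nabla Z=S'\,\mathrm{Id}$. Its normal component $\zeta=S\alpha$ thus obeys the standard equation for the support function of a minimal surface,
\[
\Delta\zeta+\Bigl(|\II|^2+\Ric(\nu,\nu)+\frac{2S''}{S}\Bigr)\zeta=0 .
\]
It is positive in the interior, and it vanishes on $\partial\Sigma$ because $\partial_\rho=\eta$ there. Hopf's boundary point lemma applies whatever the sign of the coefficient, since the boundary value is zero. It gives $\partial_\eta\zeta<0$.
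\end{proof}

\subsection{Balls in space forms}

Let $\BB(r)$ be a geodesic ball in the space form of curvature $\kappa\in\{-1,0,1\}$, with $r<\pi/2$ if $\kappa=1$. Away from the center its metric is \eqref{eq:warped}, with $F=\Sph^2\subset\RR^3$, $K=1$, and $S=\sinh\rho$, $\rho$ or $\sin\rho$. Note that $S'^2+\kappa S^2=1$.

For a free boundary minimal surface $\Sigma$ in $\BB(r)$, set
\begin{equation}\label{eq:R}
\mathcal R[u]=\int_\Sigma\bigl(|\nabla u|^2-2\kappa u^2\bigr)\dd A-c\int_{\partial\Sigma}u^2\dd\ell,
\qquad\text{so that}\quad Q[u]=\mathcal R[u]-\int_\Sigma|\II|^2u^2\dd A .
\end{equation}
The \emph{spectral index} $\ind_S(\Sigma)$ is the index of $\mathcal R$ on $H^1(\Sigma)$; see \cite{Medvedev,DP}.

For $v\in\RR^3$, the function $x_v=S\langle p,v\rangle$ is smooth on $\BB(r)$. For $v\ne0$, its zero set is a totally geodesic disk through the center. The functions $x_v$ and $S'$ have ambient Hessian equal to $-\kappa\bar g$ times themselves, so they solve $\Delta u+2\kappa u=0$ on $\Sigma$. Along $\partial\Sigma$,
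\[
\partial_\eta x_v=c\,x_v,\qquad \partial_\eta S'-cS'=-\frac1{S(r)} .
\]
Hence each $x_v$ lies in the kernel of $\mathcal R$, while $\mathcal R[S']=-c\,|\partial\Sigma|<0$. In particular $\ind_S(\Sigma)\ge1$.

The next lemma is the argument of \cite[Proposition~8.1]{FraserSchoen} and \cite[Corollary~4.2]{KusnerMcGrath}.

\begin{lemma}\label{lem:nodal}
Let $\Sigma$ be an immersed free boundary minimal surface of genus zero in $\BB(r)$ that is not totally geodesic. If $\{x_v>0\}\subset\Sigma$ is connected for every $v\neq0$, then $\Sigma$ is star-shaped.
\end{lemma}

\begin{proof}
The field $Z=S\partial_\rho$ is smooth and vanishes at the center. It therefore suffices to show that $\zeta=\langle Z,\nu\rangle$ has no interior zero.

Suppose that $\zeta(q)=0$ at an interior point $q$. The totally geodesic plane tangent to $\Sigma$ at $q$ then passes through the center, so $x_v(q)=0$ and $dx_v(q)=0$ for some $v\ne0$. Since $\Sigma$ is not totally geodesic, $x_v\not\equiv0$. By the local structure of nodal sets \cite{Cheng}, a neighborhood of $q$ is divided into at least four sectors on which the sign of $x_v$ alternates.

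As $\{x_v>0\}$ is connected, there is a simple closed curve in the interior of $\Sigma$, contained in $\{x_v>0\}\cup\{q\}$, that enters and leaves $q$ through two different positive sectors. This curve separates $\Sigma$, because $\Sigma$ has genus zero. Each side contains a negative sector. Hence $\{x_{-v}>0\}$ is disconnected, a contradiction.
\end{proof}

\section{The quadratic form and variations along the slices}\label{sec:variations}

Let $\Theta$ be a smooth section of $p^*TF$. This bundle carries the metric and the connection $\nabla$ induced by $g_F$. Consider the variation
\begin{equation}\label{eq:variation}
X_t=(\rho,p_t),\qquad p_t=\exp^F_p(t\Theta).
\end{equation}
It leaves $\rho$ unchanged, so it keeps $\partial\Sigma$ on $\{\rho=r\}$. Write
\[
\Theta=\Theta_1f_1+\Theta_2f_2,\qquad D_{ik}=g_F(\nabla_{e_k}\Theta,f_i).
\]
By \eqref{eq:frame}, the normal speed of \eqref{eq:variation} is $u=S\tau\Theta_1$.

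\begin{lemma}\label{lem:second}
The map $p$ satisfies
\begin{equation}\label{eq:harmonic}
\tr_g\nabla(S^2dp)=0 .
\end{equation}
Moreover, for every smooth $\Theta$,
\begin{equation}\label{eq:second}
\begin{split}
Q[u]={}&\int_\Sigma S^2\Bigl(\tau^2\bigl(D_{11}^2+D_{12}^2\bigr)-2\alpha\bigl(D_{11}D_{22}-D_{12}D_{21}\bigr)\Bigr)\dd A\\
&-\int_\Sigma K\bigl(\Theta_1^2+\alpha^2\Theta_2^2\bigr)\dd A .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The metric induced by $X_t$ is
\[
d\rho^2+S^2p_t^*g_F=g+tg_1+t^2g_2+O(t^3).
\]
At a fixed point of $\Sigma$, the vector $Y_k(t)=dp_t(e_k)$ is a Jacobi field along the geodesic $t\mapsto p_t$. At $t=0$ it satisfies
\[
Y_k=dp(e_k),\qquad Y_k'=\nabla_{e_k}\Theta,\qquad g_F(Y_k'',Y_k)=-K\,g_F(j\Theta,Y_k)^2 .
\]
With \eqref{eq:dp}, this gives
\begin{equation}\label{eq:g12}
g_1=S\begin{pmatrix}-2\alpha D_{11}&D_{21}-\alpha D_{12}\\ D_{21}-\alpha D_{12}&2D_{22}\end{pmatrix},\qquad
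\tr g_2=S^2\sum_{i,k}D_{ik}^2-K\bigl(\Theta_1^2+\alpha^2\Theta_2^2\bigr).
\end{equation}

The first derivative of the area element is
\[
\tfrac12\tr g_1\dd A=S^2\sum_kg_F\bigl(dp(e_k),\nabla_{e_k}\Theta\bigr)\dd A .
\]
Its integral vanishes for every $\Theta$, which proves \eqref{eq:harmonic}.

The second derivative of the area element is $\bigl(\tr g_2+\det g_1-\frac14(\tr g_1)^2\bigr)\dd A$, and \eqref{eq:g12} gives
\[
\det g_1-\tfrac14(\tr g_1)^2=-S^2\Bigl((\alpha D_{11}+D_{22})^2+(D_{21}-\alpha D_{12})^2\Bigr).
\]
On adding $\tr g_2$, the terms $D_{21}^2$ and $D_{22}^2$ cancel. Since $1-\alpha^2=\tau^2$, what remains is the integrand of \eqref{eq:second}. Finally, $X$ is critical for area among immersions with boundary on $\{\rho=r\}$. The second derivative of area along \eqref{eq:variation} therefore depends only on the normal speed, and it equals $Q[u]$.
\end{proof}

\section{Comparison with a weighted Hodge form}\label{sec:hodge}

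In this section $\Sigma$ is star-shaped. Let $\Omega$ be the space of smooth one-forms on $\Sigma$ whose pullback to $\partial\Sigma$ vanishes. We identify one-forms with vector fields, so that $\dv={*d*}$.

\subsection{Variations as one-forms}

To a section $\Theta$ we associate the one-forms
\[
\vartheta=g_F(j\Theta,dp),\qquad \omega=-S^2\,{*\vartheta}.
\]
Since $j\Theta=\Theta_1f_2-\Theta_2f_1$, formula \eqref{eq:dp} gives
\begin{equation}\label{eq:omega}
\vartheta=\frac1S\bigl(\alpha\Theta_2\,e^1+\Theta_1\,e^2\bigr),\qquad
\omega=S\bigl(\Theta_1\,e^1-\alpha\Theta_2\,e^2\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:speed}
u=\omega(\nabla\rho),\qquad \Theta_1^2+\alpha^2\Theta_2^2=\frac{|\omega|^2}{S^2}.
\end{equation}

\begin{lemma}\label{lem:forms}
Every $\omega\in\Omega$ is associated with a unique section $\Theta$ that is smooth up to the boundary.
\end{lemma}

\begin{proof}
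In the interior $\alpha>0$, so $dp$ is invertible by \eqref{eq:dp}. There $\Theta\mapsto\omega$ is a smooth bundle isomorphism. Near $\partial\Sigma$ the frame \eqref{eq:frame} is smooth, and \eqref{eq:omega} requires
\[
\Theta_1=\frac{\omega(e_1)}{S},\qquad \Theta_2=-\frac{\omega(e_2)}{S\alpha}.
\]
Along $\partial\Sigma$ we have $e_1=\eta$, so $e_2$ is tangent to $\partial\Sigma$ and $\omega(e_2)=0$. By Lemma~\ref{lem:hopf}, $\alpha$ is a boundary defining function. Hence $\omega(e_2)/\alpha$ extends smoothly to $\partial\Sigma$.
\end{proof}

\subsection{The main inequality}

For $\omega\in\Omega$, define
\[
P\omega=S^2\dv(S^{-2}\omega),\qquad W\omega=-{*d\omega},
\]
and
\begin{equation}\label{eq:H}
\mathcal H[\omega]=\int_\Sigma\left(\frac{(P\omega)^2+(W\omega)^2}{1+\alpha^2}-\frac{K|\omega|^2}{S^2}\right)\dd A .
\end{equation}

\begin{proposition}\label{prop:comparison}
For every $\omega\in\Omega$,
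\[
Q[\omega(\nabla\rho)]\le\mathcal H[\omega].
\]
Consequently, if $\mathcal H$ is negative definite on a subspace $E\subset\Omega$, then $\ind(\Sigma)\ge\dim E$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the section given by Lemma~\ref{lem:forms}. We have ${*(S^{-2}\omega)}=\vartheta$. Since $\nabla dp$ is symmetric,
\[
\dv(S^{-2}\omega)=d\vartheta(e_1,e_2)
=g_F\bigl(j\nabla_{e_1}\Theta,dp(e_2)\bigr)-g_F\bigl(j\nabla_{e_2}\Theta,dp(e_1)\bigr).
\]
By \eqref{eq:harmonic}, we also have
\[
-{*d\omega}=\dv(S^2\vartheta)=S^2\sum_kg_F\bigl(j\nabla_{e_k}\Theta,dp(e_k)\bigr).
\]
Substituting $j\nabla_{e_k}\Theta=D_{1k}f_2-D_{2k}f_1$ and \eqref{eq:dp}, we obtain
\begin{equation}\label{eq:PW}
P\omega=S(D_{11}-\alpha D_{22}),\qquad W\omega=S(D_{12}+\alpha D_{21}).
\end{equation}

Put $y=SD_{11}$ and $z=SD_{12}$. Then \eqref{eq:PW} reads $S\alpha D_{22}=y-P\omega$ and $S\alpha D_{21}=W\omega-z$. The first integrand in \eqref{eq:second} is therefore
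\begin{align*}
&(1-\alpha^2)(y^2+z^2)-2y(y-P\omega)+2z(W\omega-z)\\
&\qquad=-(1+\alpha^2)(y^2+z^2)+2y\,P\omega+2z\,W\omega
\ \le\ \frac{(P\omega)^2+(W\omega)^2}{1+\alpha^2}.
\end{align*}
Together with \eqref{eq:speed}, this proves the inequality.

If $\mathcal H$ is negative definite on $E$, then $Q[\omega(\nabla\rho)]<0$ for every nonzero $\omega\in E$. The linear map $\omega\mapsto\omega(\nabla\rho)$ is thus injective on $E$, and $Q$ is negative definite on its image.
\end{proof}

\subsection{Weighted harmonic forms}

\begin{lemma}\label{lem:hodge}
There is a subspace $E_0\subset\Omega$ of dimension $2\gamma+b-1$ on which $P$ and $W$ vanish.
\end{lemma}

\begin{proof}
The relative de Rham cohomology $H^1(\Sigma,\partial\Sigma;\RR)$ has dimension $2\gamma+b-1$. It is the space of closed forms in $\Omega$, modulo the differentials of smooth functions that vanish on $\partial\Sigma$. Choose closed forms $\omega_i^0\in\Omega$ representing a basis. The Dirichlet problem
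\[
\dv(S^{-2}\nabla\psi_i)=\dv(S^{-2}\omega_i^0)\quad\text{in }\Sigma,\qquad \psi_i=0\quad\text{on }\partial\Sigma,
\]
has a smooth solution, because $S$ is smooth and positive on $\Sigma$. The forms $\omega_i^0-d\psi_i$ belong to $\Omega$ and are annihilated by $P$ and $W$. They represent the same basis, so they are linearly independent.
\end{proof}

In genus zero, every closed form in $\Omega$ is exact, since the boundary curves generate $H_1(\Sigma)$. Then $E_0$ consists of the forms $dh$, where $\dv(S^{-2}\nabla h)=0$ and $h$ is constant on each boundary component.

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
For every nonzero $\omega\in E_0$,
\begin{equation}\label{eq:negative}
\mathcal H[\omega]=-\int_\Sigma\frac{K|\omega|^2}{S^2}\dd A<0 .
\end{equation}
Proposition~\ref{prop:comparison} and Lemma~\ref{lem:hodge} give $\ind(\Sigma)\ge2\gamma+b-1$.
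\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Sigma$ is totally geodesic, then $b=1$ and there is nothing to prove. Otherwise we use the two-piece property. It is due to V.~Lima and Menezes \cite{LimaMenezes} in the Euclidean ball, and to Naff and Zhu \cite{NaffZhu} in balls of space forms:

\smallskip
\noindent\emph{If an embedded free boundary minimal surface in a geodesic ball of $\HH^3$ is not totally geodesic, then every totally geodesic plane through the center divides it into exactly two connected components, one on each side.}
\smallskip

\noindent
Thus $\{x_v>0\}$ is connected for every $v\neq0$, and $\Sigma$ is star-shaped by Lemma~\ref{lem:nodal}. Theorem~\ref{thm:star}, with $F=\Sph^2$ and $S=\sinh\rho$, gives $\ind(\Sigma)\ge b-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
We first write test functions for $\mathcal R$ in the form $S\phi$, as Chodosh and Gianocca \cite{ChodoshGianocca} do in the Euclidean ball. Minimality gives $\Delta\rho=(1+\alpha^2)S'/S$. Using $S''=-\kappa S$ and $S'^2=1-\kappa S^2$, we find
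\[
\Delta S+2\kappa S=\frac{1+\alpha^2}{S}\quad\text{in }\Sigma,\qquad \partial_\eta S=cS\quad\text{on }\partial\Sigma .
\]
Integration by parts in \eqref{eq:R} then yields
\[
\mathcal R[S\phi]=\int_\Sigma\bigl(S^2|\nabla\phi|^2-(1+\alpha^2)\phi^2\bigr)\dd A .
\]
Hence $m=\ind_S(\Sigma)$ is the number of eigenvalues smaller than one of the Neumann problem
\[
-\dv(S^2\nabla\phi)=\lambda(1+\alpha^2)\phi,\qquad \partial_\eta\phi=0 .
\]
Denote these eigenvalues by $0=\lambda_0<\lambda_1\le\dots\le\lambda_{m-1}<1$. Choose eigenfunctions $\phi_i$ that are orthonormal for the measure $(1+\alpha^2)\dd A$, and set
\[
\omega_i=S^2\,{*d\phi_i},\qquad 1\le i\le m-1 .
\]
The Neumann condition means that $\omega_i\in\Omega$. Moreover,
\[
P\omega_i=0,\qquad W\omega_i=\lambda_i(1+\alpha^2)\phi_i,\qquad
\int_\Sigma\frac{\langle\omega_i,\omega_k\rangle}{S^2}\dd A=\lambda_i\delta_{ik}.
\]
As $K=1$, the bilinear form associated with \eqref{eq:H} satisfies
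\[
\mathcal H[\omega_i,\omega_k]=\lambda_i(\lambda_i-1)\delta_{ik},
\]
and the diagonal entries are negative. If $\omega\in E_0$, then $\omega$ is closed and its pullback to $\partial\Sigma$ vanishes. By Stokes' theorem,
\[
\mathcal H[\omega,\omega_i]=-\int_\Sigma\langle\omega,{*d\phi_i}\rangle\dd A
=-\int_\Sigma d(\phi_i\,\omega)=0 .
\]
In view of \eqref{eq:negative}, $\mathcal H$ is negative definite on $E_0\oplus\operatorname{span}\{\omega_1,\dots,\omega_{m-1}\}$. This space has dimension $(2\gamma+b-1)+(m-1)=m-\chi(\Sigma)$, and Proposition~\ref{prop:comparison} completes the proof.
\end{proof}

\begin{remark}
In a space form, the eigenvalue $\lambda=1$ has the eigenfunctions $\langle p,v\rangle$. The corresponding variations are the rotations about the center. For them both sides of the inequality in Proposition~\ref{prop:comparison} vanish.
\end{remark}

\section{Consequences}\label{sec:consequences}

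\begin{corollary}\label{cor:area}
Let $\Sigma$ be an embedded free boundary minimal surface of genus zero in $\BB(r)\subset\HH^3$, and let $\mathbb D(r)$ be a totally geodesic disk through the center. Then
\[
|\partial\Sigma|\le\bigl(\ind(\Sigma)+1\bigr)\,|\partial\mathbb D(r)|,\qquad
|\Sigma|\le\bigl(\ind(\Sigma)+1\bigr)\,|\mathbb D(r)| .
\]
\end{corollary}

\begin{proof}
We may assume that $\Sigma$ is not totally geodesic, so that it is star-shaped. Along $\partial\Sigma$ one has $\partial_\eta\alpha=-\II(\eta,\eta)=\II(e_2,e_2)$. The last quantity is the geodesic curvature of $\partial\Sigma$ in $\partial\BB(r)$, and it never vanishes by Lemma~\ref{lem:hopf}. A simple closed curve with this property in a round sphere is convex, and hence shorter than a great circle. Thus $|\partial\Sigma|<2\pi b\sinh r$.

The field $Y=\tanh(\rho/2)\,\partial_\rho$ satisfies
\[
\dv_\Sigma Y=\frac{\tau^2+(1+\alpha^2)\cosh\rho}{1+\cosh\rho}\ge1 .
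\]
The divergence theorem gives $|\Sigma|\le\tanh(r/2)\,|\partial\Sigma|<2\pi b(\cosh r-1)=b\,|\mathbb D(r)|$. Finally, $b\le\ind(\Sigma)+1$ by Theorem~\ref{thm:main}.
\end{proof}

The next statement needs neither embeddedness nor the two-piece property.

\begin{corollary}\label{cor:four}
Let $\Sigma$ be an immersed free boundary minimal surface of genus zero and index four in a geodesic ball of $\HH^3$, $\RR^3$ or $\Sph^3_+$. Then $\Sigma$ is star-shaped and has at most five boundary components.
\end{corollary}

\begin{proof}
A totally geodesic disk has index one, so $\Sigma$ is not totally geodesic. Hence the functions $x_v$ form a three-dimensional subspace of $\ker\mathcal R$, and $\II$ has only isolated zeros. By \eqref{eq:R}, $Q$ is negative definite on the sum of the nonpositive eigenspaces of $\mathcal R$. This gives the familiar inequality $\ind(\Sigma)\ge\ind_S(\Sigma)+3$, and so $\ind_S(\Sigma)=1$.

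Each $x_v$ with $v\ne0$ is therefore a second eigenfunction of $\mathcal R$. It changes sign, and by Courant's theorem it has exactly two nodal domains. Lemma~\ref{lem:nodal} shows that $\Sigma$ is star-shaped, and Theorem~\ref{thm:star} gives $b-1\le4$.
\end{proof}

\begin{corollary}\label{cor:constraint}
Under the hypotheses of Theorem~\ref{thm:star}, $Q$ is negative definite on a space of dimension $2\gamma+b-1$ whose elements $u$ satisfy
\[
\int_{\partial\Sigma}u\dd\ell=0,\qquad \int_\Sigma\psi(\rho)\,u\dd A=0\quad\text{for every smooth function }\psi .
\]
In particular, the index bound holds for variations that preserve, to first order, both the enclosed volume and the wetted area.
\end{corollary}

\begin{proof}
Let $u=\omega(\nabla\rho)$ with $\omega\in E_0$. Since $\nabla\rho=\eta$ on $\partial\Sigma$,
\[
\int_{\partial\Sigma}u\dd\ell=S(r)^2\int_\Sigma\dv(S^{-2}\omega)\dd A=0 .
\]
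Choose $\Psi$ with $\Psi'=S^2\psi$ and $\Psi(r)=0$. Then $\psi(\rho)u=\dv\bigl(\Psi(\rho)S^{-2}\omega\bigr)$, which has integral zero.
\end{proof}

\begin{remark}[Limits of the method]
Lemma~\ref{lem:second} holds for every free boundary minimal surface in $M$. Star-shapedness enters only through Lemma~\ref{lem:forms}. If $\alpha$ vanishes along an interior curve, then $\Theta_2=-\omega(e_2)/(S\alpha)$ is in general unbounded there, and \eqref{eq:variation} is no longer an admissible variation. Whether the index in hyperbolic balls grows linearly with the topology for all surfaces, uniformly in the radius, is not decided here.
\end{remark}

\end{document}
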